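\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Fnm}{\F^{n\times m}}
\newcommand{\cc}{{\rm c}}
\DeclareMathOperator{\rowsp}{rowsp}
\DeclareMathOperator{\colsp}{colsp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Projections and the Representability of $q$-Matroids\\ by Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Four pairwise complementary $2$-spaces in $\F_2^4$ define a $q$-matroid of rank~$2$.
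Gluesing-Luerssen and Jany proved that no linear rank-metric code represents it.
We give a short, coordinate-free proof: a representing code would give rise to a system of linear equations over~$\F_2$ with exactly three solutions.
We then observe that the same argument yields non-representable $q$-matroids on $\F_q^4$ for every~$q$, and that the binary example cannot even be approximated by linear codes.
\end{abstract}

\textbf{Keywords:} Rank-metric codes, $q$-matroids, representability, partial spreads.

\section{Introduction}\label{S-Intro}

A linear rank-metric code, that is, a subspace of $\F_q^{n\times m}$, determines a $q$-polymatroid on $\F_q^n$; see Gorla et al.~\cite{GJLR20} and Shiromoto~\cite{Shi19}.
For $\F_{q^m}$-linear codes one obtains a $q$-matroid, as shown earlier by Jurrius/Pellikaan~\cite{JuPe18}, who asked whether all $q$-matroids arise in this way.

They do not.
In \cite[Sec.~3.3]{CeJu24} Ceria/Jurrius show that the $q$-matroid given by a partial spread of size~$4$ in~$\F_2^4$ has no $\F_{2^m}$-linear representation.
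The main non-representability theorem of Gluesing-Luerssen/Jany \cite[Thm.~4.9]{GLJ22} states that it has no representation by any linear rank-metric code.
Their proof fixes a particular partial spread and passes to the orthogonal spaces.
It then builds a basis of the code from two MRD codes, shows that one of these is a vector space over~$\F_4$, and uses an adapted basis to exhibit a forbidden codeword.
We are not aware of another proof that covers all linear codes and all~$m$.

Related questions have been taken up recently.
Alfarano/Degen~\cite{AlDe26} study representability by matrix codes, including a classification on~$\F_2^4$ for $m<4$, and Dinesen~\cite{Din26} applies Ingleton's inequality to the V\'amos $q$-matroid on~$\F_q^8$.
Qiu et al.~\cite{QSWZZ26} obtain families of partial spreads whose $q$-matroids have no $\F_{q^m}$-linear representation.
They build on a result of Smaldore/Zanella/Zullo \cite[Prop.~6.1]{SZZ25}: if a linear set of rank~$2i$ on a projective line has at least three points of weight~$i$, then the number of such points is of the form $q^j+1$.

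In this paper we reprove \cite[Thm.~4.9]{GLJ22}, for all partial spreads of size~$4$ at once.
We fix one member of the partial spread and count the projections onto it that map the code into itself.
The rank function says that there are three, and linearity says that their number is a power of~$2$.
The proof needs only the rank-nullity theorem; no bases, MRD codes, or field extensions occur.

Two ingredients have precedents.
The correspondence between splittings of a rank-metric code and idempotents in its stabilizer algebra is well known, and is used for instance in \cite{CDG20,CoZa23}.
Furthermore, our count is a counterpart, for matrix codes, of the count in~\cite{SZZ25}.
The simplification comes from fixing the image of the idempotent, which turns the quadratic condition $P^2=P$ into a linear one.

\medskip
\textbf{Notation:}
We write $\F=\F_q$ and denote the set of subspaces of~$\F^n$ by $\cV(\F^n)$.
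The symbol~$\leq$ between spaces means inclusion, and $V^\perp$ refers to the standard dot product.
For $A\in\F^{n\times n}$ and $\cC\leq\Fnm$ we set $A\cC=\{AM\mid M\in\cC\}$ and $\ker A=\{v\in\F^n\mid vA=0\}$.
Powers of~$q$ include $q^0=1$.

\section{Preliminaries on $q$-Polymatroids and Rank-Metric Codes}\label{S-Prelims}

We use the terminology of~\cite{GLJ22}.

\begin{defi}\label{D-qPM}
A \emph{$q$-polymatroid} is a pair $(\F^n,\rho)$, where $\rho:\cV(\F^n)\longrightarrow\Q$ is monotone and satisfies, for all $V,W\in\cV(\F^n)$,
\[
   0\leq\rho(V)\leq\dim V\quad\text{and}\quad \rho(V+W)+\rho(V\cap W)\leq\rho(V)+\rho(W).
\]
It is a \emph{$q$-matroid} if all values of~$\rho$ are integers.
\end{defi}

\begin{defi}\label{D-Repr}
For a code $\cC\leq\Fnm$ and $V\in\cV(\F^n)$ put
\[
   \cC(V,\cc)=\{M\in\cC\mid\colsp(M)\leq V\}\quad\text{and}\quad
   \rho_\cC(V)=\frac{\dim\cC-\dim\cC(V^\perp,\cc)}{m}.
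\]
A $q$-polymatroid $(\F^n,\rho)$ is \emph{$\Fnm$-representable} if there are a code $\cC\leq\Fnm$ and a linear automorphism~$\alpha$ of~$\F^n$ such that $\rho(V)=\rho_\cC(\alpha(V))$ for all~$V$.
\end{defi}

If $A\in\F^{n\times n}$ has row space~$V$, then $\cC(V^\perp,\cc)$ is the kernel of the map $M\mapsto AM$ on~$\cC$.
Hence rank-nullity gives
\begin{equation}\label{e-Rank}
   \dim A\cC=m\,\rho_\cC(\rowsp(A)).
\end{equation}

We turn to the $q$-matroids in question.

\begin{defi}\label{D-Spread}
A \emph{partial spread} in~$\F^4$ is a set~$\cS$ of $2$-dimensional subspaces any two of which are complementary.
We set $\cM_\cS=(\F^4,\rho_\cS)$, where
\[
   \rho_\cS(V)=\begin{cases}1,&\text{if }V\in\cS,\\ \min\{2,\dim V\},&\text{otherwise.}\end{cases}
\]
\end{defi}

This is a $q$-matroid, a special case of \cite[Prop.~4.6]{GLJ22}.
Only submodularity needs checking, and only for incomparable~$V,W$.
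If one of the two has rank~$2$, it follows from monotonicity.
Otherwise each is a $1$-dimensional space or a member of~$\cS$, so that $V\cap W=0$ and $\rho_\cS(V+W)\leq2=\rho_\cS(V)+\rho_\cS(W)$.

Finally, a \emph{projection onto} $W\leq\F^n$ is a matrix $P\in\F^{n\times n}$ such that
\begin{equation}\label{e-Proj}
   \rowsp(P)\leq W\quad\text{and}\quad wP=w\ \text{ for all }w\in W.
\end{equation}
Such a matrix satisfies $P^2=P$, $\rowsp(P)=W$, and $\rowsp(I-P)=\ker P$.
Every complement of~$W$ is the kernel of exactly one projection onto~$W$, and all kernels are complements.

\section{Non-Representability for Partial Spreads of Size Four}\label{S-Main}

We can now state and prove the theorem of Gluesing-Luerssen and Jany.

\begin{theo}[{\cite[Thm.~4.9]{GLJ22}}]\label{T-Main}
Let $\F=\F_2$ and let $\cS$ be any partial spread of size~$4$ in~$\F^4$.
There is no $m\in\N$ for which $\cM_\cS$ is $\F^{4\times m}$-representable.
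\end{theo}

\begin{proof}
Suppose otherwise.
Replacing~$\cS$ by its image under an automorphism of~$\F^4$, we have $\rho_\cS=\rho_\cC$ for some $\cC\leq\F^{4\times m}$.
Fix $W\in\cS$ and let~$P$ be any projection onto~$W$. Then
\begin{equation}\label{e-Split}
   \cC+P\cC=P\cC\oplus(I-P)\cC.
\end{equation}
Indeed, both sides are spanned by the matrices $PM$ and $M-PM$ with $M\in\cC$, and the sum is direct because $P^2=P$.
By~\eqref{e-Rank} the space in~\eqref{e-Split} has dimension $m+m\rho_\cS(\ker P)$, while $\dim\cC=2m$.
Since $\dim\ker P=2$, it follows that
\[
   P\cC\leq\cC\ \Longleftrightarrow\ \rho_\cS(\ker P)=1\ \Longleftrightarrow\ \ker P\in\cS.
\]
Exactly three members of~$\cS$ are complements of~$W$, and so exactly three matrices~$P$ satisfy both~\eqref{e-Proj} and $P\cC\leq\cC$.
But these conditions form an inhomogeneous system of linear equations over~$\F_2$ in the entries of~$P$.
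Its number of solutions is zero or a power of~$2$, a contradiction.
\end{proof}

Concretely, the sum of the three solutions would be a fourth one.
We illustrate this with the partial spread chosen in~\cite{GLJ22}.

\begin{exa}\label{E-Explicit}
Let $\cS$ consist of $W=\langle1000,0100\rangle$ and the spaces $\langle0010,0001\rangle$, $\langle1001,0111\rangle$, $\langle1011,0110\rangle$.
The projections onto~$W$ are the block matrices $\left(\begin{smallmatrix}I&0\\X&0\end{smallmatrix}\right)$, with kernel $\rowsp(X\mid I)$.
The last three members of~$\cS$ correspond to
\[
   X=\begin{pmatrix}0&0\\0&0\end{pmatrix},\quad \begin{pmatrix}1&1\\1&0\end{pmatrix},\quad \begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
These matrices add up to~$I$, which forces rank~$1$ on $\langle1010,0101\rangle\notin\cS$.
The computation in~\cite{GLJ22} reaches its contradiction at the same subspace.
\end{exa}

\section{Further Obstructions to Representability}\label{S-Further}

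In this section, which is not needed for Theorem~\ref{T-Main}, we record what the argument gives for arbitrary~$q$ and~$n$.

\begin{prop}\label{P-General}
Let $\cC\leq\Fnm$ and $W\leq\F^n$.
For a projection~$P$ onto~$W$ set $\lambda(P)=\rho_\cC(W)+\rho_\cC(\ker P)-\rho_\cC(\F^n)$.
\begin{itemize}
\item[(a)] The number of complements~$V$ of~$W$ with $\rho_\cC(V)+\rho_\cC(W)=\rho_\cC(\F^n)$ is zero or a power of~$q$.
\item[(b)] If $P_1,P_2,P_3$ are projections onto~$W$, then so is $P_1-P_2+P_3$, and
\[
   \lambda(P_1-P_2+P_3)\leq\lambda(P_1)+\lambda(P_2)+\lambda(P_3).
\]
\end{itemize}
\end{prop}

\begin{proof}
For $P\in\F^{n\times n}$ consider the linear map
\[
   \phi_P:\cC\longrightarrow\Fnm/\cC,\quad M\longmapsto PM+\cC.
\]
It depends linearly on~$P$ and has image $(\cC+P\cC)/\cC$.
Identity~\eqref{e-Split} holds for every code and every idempotent~$P$.
Together with~\eqref{e-Rank} it shows that $\rk\phi_P=m\lambda(P)$ for every projection~$P$ onto~$W$.
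Thus the complements in~(a) correspond bijectively to the solutions of the linear system formed by~\eqref{e-Proj} and $\phi_P=0$.
Part~(b) follows from~\eqref{e-Proj} and the subadditivity of the rank of linear maps.
\end{proof}

Part~(a) leads to non-representable $q$-matroids over every finite field.
For $\F_{q^m}$-linear codes the following restriction is contained in~\cite{QSWZZ26}.

\begin{cor}\label{C-AllQ}
Let $\cS$ be a partial spread in~$\F_q^4$.
If $\cM_\cS$ is $\F_q^{4\times m}$-representable for some~$m$, then $|\cS|\in\{0,1,2,q+1,q^2+1\}$.
\end{cor}

\begin{proof}
We may assume $\rho_\cS=\rho_\cC$ and $\cS\neq\emptyset$.
Proposition~\ref{P-General}(a), applied to some $W\in\cS$, shows that $|\cS|-1$ is zero or a power of~$q$.
Counting nonzero vectors gives $|\cS|\leq(q^4-1)/(q^2-1)=q^2+1$.
\end{proof}

Part~(b) provides a quantitative form of Theorem~\ref{T-Main} that also allows for rescaling of the rank function.

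\begin{cor}\label{C-Approx}
Let $\F=\F_2$ and let $\cS$ be a partial spread of size~$4$ in~$\F^4$.
For every code $\cC\leq\F^{4\times m}$ and every real $a>0$ there is a subspace~$V$ such that $|a\rho_\cC(V)-\rho_\cS(V)|\geq1/8$.
\end{cor}

\begin{proof}
Write $\cS=\{W,V_1,V_2,V_3\}$ and let $P_i$ be the projection onto~$W$ with kernel~$V_i$.
The projection $P_1+P_2+P_3$ differs from each~$P_i$, so its kernel~$U$ is a $2$-dimensional space outside~$\cS$.
By Proposition~\ref{P-General}(b), the function $\rho=a\rho_\cC$ satisfies
\begin{equation}\label{e-Ineq}
   \rho(U)+2\rho(\F^4)\leq2\rho(W)+\rho(V_1)+\rho(V_2)+\rho(V_3).
\end{equation}
For $\rho_\cS$ the two sides equal~$6$ and~$5$, respectively.
As the coefficients in~\eqref{e-Ineq} add up to~$8$, one of the six values of~$\rho$ differs from that of~$\rho_\cS$ by at least~$1/8$.
\end{proof}

\section*{Further Questions}
We close with two points that our argument leaves undecided.
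\begin{itemize}
\item[(1)] What is the best constant in Corollary~\ref{C-Approx}?
\item[(2)] Does~\eqref{e-Ineq} hold for all entropic $q$-polymatroids on~$\F_2^4$ in the sense of~\cite{Din26}?
If so, the $q$-matroid of Theorem~\ref{T-Main} is not almost entropic.
\end{itemize}

\end{document}
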